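# The Lipshitz–Ozsváth–Thurston correspondence without a pairing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a handle attachment carries the immersed curve of a knot Floer complex to the immersed curve of the knot exterior. When the puncture of a bordered Heegaard diagram is filled in, the knot Floer differential becomes a sum of type A operations. A three-generator type D structure then rewrites this sum in a form that can be read off the curve. The formula of Lipshitz, Ozsváth, and Thurston comes out as a consequence.

---

Two invariants of a knot $K\subset S^3$ can be drawn as immersed curves with local systems. Let $\mathbb F$ be the two-element field and let $\mathcal R=\mathbb F[u,v]/(uv)$. The knot Floer complex $\mathit{CFK}_{\mathcal R}(K)$ is represented by a curve in the twice-punctured disk [HKK, KWZ1]. The bordered invariant of the exterior $M$ is represented by a curve $\widehat{\mathit{HF}}(M)$ in the once-punctured torus [HRW1]. Kotelskiy, Watson, and Zibrowius observed that the first picture becomes the second when the two punctures are joined by a handle. Write $\mathsf h$ for this operation, and $\mathsf c$ for cutting the handle along the meridian $\mu$.

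**Theorem 1** ([KWZ2, Theorem 2]). *Let $\gamma$ be any curve representing $\mathit{CFK}_{\mathcal R}(K)$. Then $\mathsf h(\gamma)$ is equivalent to $\widehat{\mathit{HF}}(M)$, and $\mathsf c\big(\widehat{\mathit{HF}}(M)\big)$ represents $\mathit{CFK}_{\mathcal R}(K)$.*

**Remark.** One strand of $\mathsf h(\gamma)$ runs over the handle. As in [KWZ2], its twisting is fixed by requiring its component to be null-homologous in $M$. Exactly one twisting does this, because each twist adds $\pm\mu$, a generator of $H_1(M)$.

The proof in [KWZ2] deduces Theorem 1 from [LOT, Theorem A.11]. Here we start from the construction of the invariants and work with one Heegaard diagram and one almost complex structure. No diagrams are glued, and the framing is arbitrary.

Besides the foundations of knot Floer and bordered Floer homology, we quote only the results through which $\widehat{\mathit{HF}}(M)$ is defined. These are the identity (4), which makes it a closed curve, and the structure theory recalled in Section 3. They hold for every manifold with torus boundary and do not involve knot Floer homology. Section 5 compares the argument with earlier ones.

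## 1. Algebraic tools

Complexes are ungraded unless stated otherwise. We work over $\widehat{\mathcal R}=\mathbb F[[u,v]]/(uv)$. A matrix over this ring is the same as a pair of matrices, one over $\mathbb F[[u]]$ and one over $\mathbb F[[v]]$, with equal constant terms.

A type D structure $N$ over the torus algebra consists of finite-dimensional vector spaces $V_\bullet,V_\circ$ and coefficient maps $D=D_\emptyset,D_1,\dots,D_{123}$. The structure relation says that $d^2=0$, where

$$
L(N)=L_0\oplus L_1\oplus L_2\oplus L_3=V_\bullet\oplus V_\circ\oplus V_\bullet\oplus V_\circ,\qquad
d=\begin{pmatrix}D&&&\\ D_1&D&&\\ D_{12}&D_2&D&\\ D_{123}&D_{23}&D_3&D\end{pmatrix}.
$$

A homomorphism $f\colon N\to N'$ is the same as a lower triangular chain map $L(N)\to L(N')$ whose diagonal has the form $(f_\bullet,f_\circ,f_\bullet,f_\circ)$.

A *partial extension* of $N$ is a map $k=(D_0,D_{01},D_{012},D_{0123})\colon V_\circ\to L(N)$ such that

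$$dk+kD=\text{the inclusion of }V_\circ\text{ as }L_3.\tag{1}$$

Let $Q(N,k)$ be $V_\bullet\otimes\widehat{\mathcal R}$ with the differential

$$D+\sum_{n\ge1}u^n\,D_2D_{23}^{\,n-1}D_3+\sum_{n\ge1}v^n\,D_0D_{01}^{\,n-1}D_1.\tag{2}$$

Each half of (2) is the differential of a cokernel. Let $a\colon V_\bullet\to V_\circ$ and $b=(b_0,b_1)\colon V_\circ\to\operatorname{Cone}(a)=V_\bullet\oplus V_\circ$ be chain maps, and let $j\colon V_\circ\to\operatorname{Cone}(a)$ be the inclusion. Set

$$Q_t(a,b)=\operatorname{coker}\big(j+tb\colon V_\circ[[t]]\to\operatorname{Cone}(a)[[t]]\big).$$

Since $1+tb_1$ is invertible, $j+tb$ is injective and its image is a complement to $V_\bullet[[t]]$. Thus $Q_t(a,b)$ is $V_\bullet[[t]]$ with differential $D+tb_0(1+tb_1)^{-1}a$. In particular,

$$Q(N,k)/v=Q_u\big(D_3,(D_2,D_{23})\big),\qquad Q(N,k)/u=Q_v\big(D_1,(D_0,D_{01})\big).\tag{3}$$

Here $b$ is a chain map by $d^2=0$ in the first case and by (1) in the second. It follows that (2) squares to zero.

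**Lemma 2.** *Let $V=V_\bullet\oplus V_\circ$ be a unital $A_\infty$-module over the torus algebra. Let $r$ and $r'$ be algebra elements from $\bullet$ to $\circ$ and from $\circ$ to $\bullet$, respectively, with $r'r=0$. Put $a=m_2(\cdot,r)$ and $b=\big(m_2(\cdot,r'),\,m_3(\cdot,r',r)\big)$. Then there is an isomorphism*

$$\Big(V_\bullet[[t]],\ \sum_{n\ge0}t^n\,m_{n+1}(\cdot,rr',\dots,rr')\Big)\longrightarrow Q_t(a,b)$$

*whose constant term is the identity.*

*Proof.* Consider two type D structures with coefficients in $\mathbb F[[t]]$:

$$P:\ \ \delta x=t\,rr'\otimes x;\qquad\qquad P':\ \ \delta y=1\otimes y'+t\,r'\otimes x,\quad \delta x=r\otimes y',\quad\delta y'=0.$$

The assignment $x\mapsto 1\otimes x+r\otimes y$ is a homomorphism $P\to P'$, because the two terms $r\otimes y'$ in its differential cancel and $rr'r=0$.

Take the box tensor product with $V$; each power of $t$ receives only finitely many terms. Then $V\boxtimes P$ is the complex in the statement, and $V\boxtimes P'=\operatorname{Cone}(j+tb)$. We obtain chain maps

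$$V\boxtimes P\longrightarrow\operatorname{Cone}(j+tb)\longrightarrow\operatorname{coker}(j+tb).$$

At $t=0$ they send $c\otimes x\mapsto c\otimes x+a(c)\otimes y\mapsto c$. The composite has constant term the identity, so it is invertible. ∎

**Lemma 3.** *Let $N$ and $N'$ be homotopy equivalent type D structures, with partial extensions $k$ and $k'$. If $L(N')$ is acyclic, then $Q(N,k)\simeq Q(N',k')$.*

*Proof.* Let $f\colon N\to N'$ be a homotopy equivalence. Consider either pair $(a,b)$ in (3), and the corresponding pair $(a',b')$ for $N'$. The complex $\operatorname{Cone}(a)$ is the subcomplex $L_2\oplus L_3$ or the quotient $L_0\oplus L_1$ of $L(N)$. So $f$ induces a chain map $g\colon\operatorname{Cone}(a)\to\operatorname{Cone}(a')$ with $gj=jf_\circ$.

We claim that $gb+b'f_\circ=\partial H+H\partial$ for some $H$. For the first pair, $H$ is the component $L_1\to L_2'\oplus L_3'$ of $f$. For the second pair, (1) shows that $fk+k'f_\circ\colon V_\circ\to L(N')$ is a chain map. It is null-homotopic because its target is acyclic, and we project a null-homotopy to $L_0'\oplus L_1'$.

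Let $\ell$ be an $\mathbb F[[t]]$-linear left inverse of $j+tb$. The chain map $\tilde g=g+t(\partial H\ell+H\ell\partial)$ satisfies

$$\tilde g\,(j+tb)=gj+t\,(gb+\partial H+H\partial)=(j+tb')f_\circ .$$

It therefore induces a chain map $Q_t(a,b)\to Q_t(a',b')$, whose constant term is $f_\bullet$.

The maps for $t=u$ and $t=v$ have the same constant term, so together they define a chain map $Q(N,k)\to Q(N',k')$. Its cone is contractible modulo $(u,v)$, since $f_\bullet$ is a homotopy equivalence. If $G$ lifts a contraction, then $\partial G+G\partial$ is a null-homotopic automorphism of the cone. Hence the cone is contractible. ∎

## 2. Filling in the puncture

Fix a longitude $\lambda$ and a bordered Heegaard diagram $\mathcal H$ for $M$ whose arcs $\alpha_\mu,\alpha_\lambda$ represent $\mu,\lambda$. It is provincially admissible because $H_2(M)=0$. Let $V_\bullet$ be spanned by the generators occupying $\alpha_\mu$, and $V_\circ$ by those occupying $\alpha_\lambda$.

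Regard the Heegaard surface as a closed surface $\Sigma$ of genus $g$ minus a point $\infty$, with the arcs approaching $\infty$ along the four half-axes of a holomorphic chart. Number the quadrants $0,1,2,3$ in the type D convention, with the basepoint in quadrant $0$ and with $\alpha_\mu$ separating $0,1$ from $2,3$. Let $r_i$ be the Reeb chord across quadrant $i$. Reeb chords run against this numbering, so $r_3r_2$ and $r_1r_0$ are the two half-turns from $\alpha_\mu$ to itself, while $r_2r_3=r_0r_1=0$.

Now restore $\infty$, close $\alpha_\mu$ into a circle, and erase $\alpha_\lambda$. Place $z$ near $\infty$ on the side of quadrants $0,1$, and $w$ on the other side. This is a doubly pointed diagram for the core of the meridional filling, which is $K$. Its differential weights a curve by $u^{n_w}v^{n_z}$. The orientation induced on $K$ does not affect the homotopy type [OS, Section 3].

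We use the cylindrical formulation [Li] for this closed diagram. Choose an almost complex structure on $\Sigma\times[0,1]\times\mathbb R$ as in [LOT], generic for both diagrams. It is split near $\infty$. This does not obstruct transversality, since no component of a curve stays near $\infty$.

Recall that $m_{n+1}(\cdot,\sigma_1,\dots,\sigma_n)$ counts embedded index one curves asymptotic to the chords $\sigma_1,\dots,\sigma_n$ at increasing heights. The basepoint enters only by forbidding one quadrant. So the operations that avoid any given quadrant make $V_\bullet\oplus V_\circ$ a unital $A_\infty$-module over a copy of the torus algebra [LOT, Chapter 7].

The coefficient maps, including those that cross quadrant $0$, are defined by counting the same curves [LOT, Chapter 6 and Section 11.6]. In particular,

$$D=m_1,\qquad D_i=m_2(\cdot,r_i),\qquad D_{23}=m_3(\cdot,r_2,r_3),\qquad D_{01}=m_3(\cdot,r_0,r_1).$$

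A single half-turn cannot contribute to $D_{23}$ or $D_{01}$, because generators of $V_\circ$ do not occupy $\alpha_\mu$.

The identity behind the extendability of $\widehat{\mathit{CFD}}$ is the following; see [LOT, Proposition 11.30] and [HRW1, Appendix A]. There is a map $D_{0123}$ such that, on $V_\circ$,

$$D_{123}D_0+D_{23}D_{01}+D_3D_{012}+DD_{0123}+D_{0123}D=\mathrm{id}.\tag{4}$$

This is the last row of (1). The other three rows are type D relations for a basepoint in quadrant $3$. So these maps form a partial extension $k_{\mathcal H}$ of $\widehat{\mathit{CFD}}(\mathcal H)$.

**Proposition 4.** *The knot Floer complex of the closed diagram, with coefficients in $\widehat{\mathcal R}$, is isomorphic to $Q\big(\widehat{\mathit{CFD}}(\mathcal H),k_{\mathcal H}\big)$.*

*Proof.* The generators of the closed diagram are those of $V_\bullet$. We show that its differential equals

$$m_1+\sum_{n\ge1}u^n\,m_{n+1}(\cdot,r_3r_2,\dots,r_3r_2)+\sum_{n\ge1}v^n\,m_{n+1}(\cdot,r_1r_0,\dots,r_1r_0).\tag{5}$$

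Since $uv=0$, only curves missing $z$ or $w$ are counted. Take a curve with source $S$, with $n_z=0$ and $n_w=n\geq 0$, and let $\pi\colon S\to\Sigma$ be its projection.

Near $\pi^{-1}(\infty)$ the map $\pi$ is holomorphic. It is nonconstant there: otherwise a whole component would map to $\infty$, whereas every component has boundary on a $\beta$-circle. An interior preimage of $\infty$, or a boundary preimage at which $\pi$ is branched, would make $\pi$ cover both sides of $\alpha_\mu$. This contradicts $n_z=0$. Hence $\pi^{-1}(\infty)$ consists of exactly $n$ unbranched boundary points. Their heights are distinct, because the boundary of the curve meets $\alpha_\mu$ once at each height.

Deleting these points gives a curve in $\mathcal H$ asymptotic to $n$ successive chords $r_3r_2$. Conversely, any such bordered curve extends over its $n$ punctures to a curve in the closed diagram with $n_z=0$ and $n_w=n$. The two operations are mutually inverse. They preserve embeddedness, since the added points are unbranched and lie at distinct heights.

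They also preserve the index. Let $B$ and $\bar B$ be the bordered and closed domains, and let $e$ denote Euler measure. The two indices are $g-\chi(S)+2e(B)+n$ and $g-\chi(S)+2e(\bar B)$ [LOT, Chapter 5; Li, Section 4]. Filling in $\infty$ adds $2n$ quarter-disks, each of Euler measure $\frac14$, so the indices agree.

Curves with $n_w=0$ are treated in the same way, and (5) follows.

Now apply Lemma 2 twice: with the basepoint in quadrant $0$ and $(r,r',t)=(r_3,r_2,u)$, and with the basepoint in quadrant $2$ and $(r,r',t)=(r_1,r_0,v)$. This identifies the two halves of (5) with the two complexes in (3). Both isomorphisms have constant term the identity, so they combine to an isomorphism over $\widehat{\mathcal R}$. ∎

## 3. Curves and the handle

We use the arc systems of [KWZ2]. An arc $\mathbf a$ divides the twice-punctured disk into annuli $A_u$ and $A_v$. Once the handle is attached, $\mathbf a$ becomes the meridional arc $\mathbf a_\bullet$, and the longitudinal arc $\mathbf a_\circ$ passes over the handle. Curves may have several components, and are kept in minimal position with respect to the arcs.

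A curve $\gamma$ in the disk determines a complex $C(\gamma)$, which we take over $\widehat{\mathcal R}$. It is generated by the fibres of the local system over $\gamma\cap\mathbf a$. A segment winding $n\ge1$ times counterclockwise in $A_u$ contributes $x\mapsto u^ny$, where $y$ is the parallel transport of $x$. The same rule applies in $A_v$, and segments ending at a puncture contribute nothing.

The two arcs cut the torus into a square with sides $E_0,E_1,E_2,E_3$, where the corner $\rho_i$ lies between $E_{i-1}$ and $E_i$. The sides $E_0$ and $E_2$ are the copies of $\mathbf a_\bullet$ facing $A_v$ and $A_u$, and the other two are copies of $\mathbf a_\circ$. A closed curve $\Gamma$ determines a type D structure $N(\Gamma)$. The spaces $V_\bullet,V_\circ$ are the sums of the fibres over $\Gamma\cap\mathbf a_\bullet$ and $\Gamma\cap\mathbf a_\circ$. A segment from $E_i$ to $E_l$, with $i<l$, contributes its parallel transport to the component $L_i\to L_l$ of $d$.

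We quote the following from [HRW1, Theorems 1.4, 1.5, 1.7, and Section 4]:

- $\widehat{\mathit{CFD}}(\mathcal H)\simeq N(\Gamma)$ for a closed curve $\Gamma$, which is by definition $\widehat{\mathit{HF}}(M)$.
- Closed curves with homotopy equivalent type D structures are equivalent.
- Every component of $\widehat{\mathit{HF}}(M)$ is null-homologous in $M$.

A segment winding $n$ times in $A_u$ or $A_v$ crosses $\mathbf a_\circ$ exactly $n$ times. Listing the sides of the square that it visits gives the dictionary of [KWZ2, Section 4]:

$$
\begin{aligned}
x\xrightarrow{u^n}y\quad&\text{becomes}\quad x\xrightarrow{\rho_3}\circ\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\circ\xrightarrow{\rho_2}y,\\
x\xrightarrow{v^n}y\quad&\text{becomes}\quad x\xrightarrow{\rho_1}\circ\xleftarrow{\rho_{23}}\cdots\xleftarrow{\rho_{23}}\circ\xleftarrow{\rho_{123}}y.
\end{aligned}\tag{6}
$$

Each chain has $n$ vertices $\circ$. Suppose that every component of $\Gamma$ meets $\mathbf a_\bullet$. Then each piece of $\Gamma\smallsetminus\mathbf a_\bullet$ either returns to the side of $\mathbf a_\bullet$ from which it left, and is one of these chains, or runs over the handle. The operation $\mathsf c$ severs the pieces of the second kind.

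**Lemma 5.** *Let $\Gamma$ be a closed curve all of whose components meet $\mathbf a_\bullet$. Then $L(N(\Gamma))$ is acyclic, and $N(\Gamma)$ has a partial extension $k_\Gamma$ with $Q(N(\Gamma),k_\Gamma)=C(\mathsf c(\Gamma))$.*

*Proof.* Each point of $\Gamma$ on a side of the square is the end of exactly one segment. So $L(N(\Gamma))$ is a direct sum of cones of isomorphisms, one for each segment, and is acyclic.

Let $k_\Gamma$ be parallel transport backwards along the segments ending on $E_3$. Then (1) holds, the map $D_0$ reverses the $\rho_{123}$-arrows, and $D_{01}$ reverses the $\rho_{23}$-arrows. The coefficients of $u^n$ and $v^n$ in (2) are therefore the transports from $x$ to $y$ along the two kinds of chain in (6). ∎

**Example.** The right-hand trefoil, with framing $2$, has the chains $x_2\xrightarrow{\rho_3}p\xrightarrow{\rho_2}x_1$ and $x_2\xrightarrow{\rho_1}q\xleftarrow{\rho_{123}}x_3$, and the strand $x_1\xrightarrow{\rho_{12}}x_3$ over the handle. Here $D_0q=x_3$, so (2) reads $\partial x_2=ux_1+vx_3$.

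Call a curve $\gamma$ in the disk *knot-like* if it has exactly one end at each puncture, with one-dimensional fibre. Let $\xi$ and $\eta$ be the generators adjacent to the ends in $A_v$ and $A_u$, respectively. Let $\mathsf h_0(\gamma)$ be the closed curve obtained by joining the ends without crossing $\mathbf a_\circ$. Its type D structure consists of the chains (6) and one arrow $\xi\xrightarrow{\rho_{12}}\eta$.

**Lemma 6.** *If $\gamma$ and $\gamma'$ are knot-like and $C(\gamma)\cong C(\gamma')$, then $N(\mathsf h_0(\gamma))\cong N(\mathsf h_0(\gamma'))$.*

*Proof.* Write $C=C(\gamma)$, so that $V_\bullet=C/(u,v)$. Let $T_u$ and $T_v$ be the torsion submodules of $H_*(C/v)$ and $H_*(C/u)$. Let $\varepsilon$ be the map from either homology group to $V_\bullet$ that takes constant terms.

Label the vertices $\circ$ in (6), from left to right, by $u^{n-1}y,\dots,uy,y$ and by $v^{n-1}y,\dots,vy,y$. This identifies $V_\circ$ with $T_u\oplus T_v$, and we have

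$$D_3x=[u^{-1}\partial x]\in T_u,\quad D_1x=[v^{-1}\partial x]\in T_v,\quad D_2|_{T_u}=\varepsilon,\quad D_2|_{T_v}=0,\quad D_{23}|_{T_v}=v.$$

In the first two formulas $\partial$ is applied to any lift of $x$ to $C/v$ or $C/u$. None of these formulas refers to a basis. Hence an isomorphism $C(\gamma)\to C(\gamma')$ induces isomorphisms $\varphi$ on $V_\bullet$, $T_u$ and $T_v$ that commute with $u,v,\varepsilon,D_1,D_2,D_3$. Moreover $\varepsilon H_*(C/u)=\mathbb F\xi\oplus\varepsilon T_v$, so $\varphi\xi\in\xi'+\varepsilon T_v'$. Likewise $\varphi\eta\in\eta'+\varepsilon T_u'$.

For each arrow $p\to q$ from $L_i$ to $L_l$, we find an element $\tilde p$ with

$$\tilde p\in\varphi p+L'_{>i},\qquad d'\tilde p\in\varphi q+L'_{>l}.$$

For arrows labelled $\rho_1,\rho_2,\rho_3$, and for $\rho_{23}$-arrows in $T_v$, take $\tilde p=\varphi p$. In the three remaining cases take $\tilde p=\varphi p+c$, with $c$ as follows.

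- *A $\rho_{23}$-arrow in $T_u$.* Here $p=uq$, so $D_2'\varphi p=0$ and $uD_{23}'\varphi p=\varphi p=u\varphi q$. Thus $D_{23}'\varphi p+\varphi q$ lies in $\ker(u|_{T_u'})=\operatorname{im}D_3'$. Write it as $D_3'c$ with $c\in L_2'$.
- *A $\rho_{123}$-arrow.* Here $p=\varepsilon q$. On $\varepsilon T_v'$ we have $D_1'=D_{12}'=0$ and $\varepsilon D_{123}'=\mathrm{id}$. Thus $D_{123}'\varphi p+\varphi q$ lies in $\ker(\varepsilon|_{T_v'})=vT_v'$. Write it as $vc$ with $c\in T_v'\subset L_1'$.
- *The $\rho_{12}$-arrow.* Here $D_1'\varphi\xi=0$ and $D_{12}'\varphi\xi=\eta'$. Write $\eta'+\varphi\eta=\varepsilon c$ with $c\in T_u'\subset L_1'$.

Choose a basis of the fibre along each chain. The elements $p$ and $q=dp$ then form a basis of $L$. The assignment $p\mapsto\tilde p$, $q\mapsto d'\tilde p$ is a lower triangular chain map with $\varphi$ in each diagonal position. It is therefore an isomorphism of type D structures. ∎

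## 4. The proof of Theorem 1

Let $\Gamma=\widehat{\mathit{HF}}(M)$. A component missing $\mathbf a_\bullet$ would be a nonzero multiple of $\mu$, which is not null-homologous in $M$. So Lemma 5 applies to $\Gamma$. Together with Proposition 4 and Lemma 3, it gives

$$C(\gamma)\ \simeq\ Q\big(\widehat{\mathit{CFD}}(\mathcal H),k_{\mathcal H}\big)\ \simeq\ Q\big(N(\Gamma),k_\Gamma\big)\ =\ C(\mathsf c(\Gamma)).$$

The differentials of the two outer complexes vanish modulo $(u,v)$. The homotopy equivalence between them thus has invertible constant term, and is an isomorphism.

For any curve in the disk, the rank of $H_*(C/v)$ over $\mathbb F[[u]]$ is the number of ends at the $u$-puncture, counted with the dimensions of their fibres. The same holds with $u$ and $v$ exchanged. For a knot in $S^3$ both ranks equal $\dim\widehat{\mathit{HF}}(S^3)=1$. Hence $\gamma$ and $\mathsf c(\Gamma)$ are knot-like, and Lemma 6 shows that $\mathsf h_0(\gamma)$ is equivalent to $\mathsf h_0(\mathsf c(\Gamma))$.

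Only one strand of $\Gamma$ runs over the handle, and its fibre $\mathbb F$ has no nontrivial automorphism. So $\Gamma$ is obtained from $\mathsf h_0(\mathsf c(\Gamma))$, and hence from $\mathsf h_0(\gamma)$, by twisting that strand around the handle. Since the components of $\Gamma$ are null-homologous in $M$, this is the twisting that defines $\mathsf h$. Thus $\Gamma$ is equivalent to $\mathsf h(\gamma)$.

Cutting the handle shows that $\mathsf c(\Gamma)$ is equivalent to $\gamma$. It therefore represents the knot Floer complex over $\mathcal R$ itself, with the bigrading carried by $\gamma$. ∎

**Remark.** The twisting can be made explicit. Count a crossing of $\mathbf a_\circ$ as positive when the curve leaves the square through $E_3$. Along each chain in (6), the signed count is the change in Alexander grading. The generators $\eta$ and $\xi$ have Alexander gradings $-\tau(K)$ and $\tau(K)$, so the count from $\eta$ to $\xi$ is $2\tau(K)$. When $\lambda$ is the Seifert longitude the total must vanish, so the strand over the handle contributes $-2\tau(K)$. This strand is the unstable chain of [LOT, Theorem A.11], and (6) gives the stable chains.

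## 5. Comments on earlier proofs and related work

The original argument [LOT, Chapter 11 and Appendix A] winds a Heegaard diagram until the framing is large, and determines the coefficient maps in that diagram with the help of (4). It then passes to simplified bases, and reaches the remaining framings through Dehn twist bimodules and a pairing theorem. The proof in [KWZ2] rests on all of this.

The closest precedent is a second route, which recovers the knot complex from the bordered invariant. It is implicit in [HRW2], made explicit by Chen and Hanselman [CH, Theorem 1.5], and used by Guth and Kang [GK1]. There one glues on a doubly pointed solid torus and proves a pairing theorem for extended modules, in which curves may cross the boundary basepoint. One then appeals to the uniqueness of extensions, which [HRW1, Section 4] obtains from the classification by curves.

Formula (2), and the plan of comparing two extensions, come from that work. The simplification is in the proofs of these two steps. The extended pairing theorem is replaced by the equality (5) and Lemma 2, so no gluing or time dilation is needed. The uniqueness theorem is replaced by Lemma 3, which uses only that a chain map into an acyclic complex is null-homotopic. The identity (4) is common to all three routes.

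Two further ideas have antecedents. Trading Reeb chords for multiplicities in closed diagrams is central to Hockenhull's work on link complements [Ho], where all chords are treated by stretching the neck. We need only the two half-turns, and for these the moduli spaces coincide. Also, the independence of bases in Lemma 6 was known as a consequence of [LOT], and Guth and Kang [GK2] study the functoriality of the basis-free model. The proof above does not depend on either.
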